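\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Scalable Non-Clairvoyant Scheduling under Submodular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In polytope scheduling, jobs arrive online and their processing rates must lie in a given packing region. For weighted flow time, the best one can hope for is a \emph{scalable} algorithm, which is $O(1)$-competitive with speed $1+\eps$ for every fixed $\eps>0$. When job sizes are unknown, such an algorithm is known for unrelated machines. For matroid, polymatroid and network flow constraints, scalability has so far required knowing the sizes. Without them, the known guarantees come from Proportional Fairness, which needs speed at least $2$.

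We give a deterministic non-clairvoyant algorithm that is $2(1+1/\eps)^2$-competitive with speed $1+\eps$ whenever the maximum weighted throughput is a submodular function of the set of jobs. This covers all of the settings above. It also covers every polytope on which Proportional Fairness is monotone in the weights. In contrast, we show that some monotone regions with curved boundary admit no scalable online algorithm, even a randomized clairvoyant one. Our method extends to flow time plus energy.

The main tool is a variant of the polymatroid water levels of Hathcock, Jin, Patton, Sarkar and Zlatin. It keeps their duality identity, but the level of a job never rises.
\end{abstract}

\section{Introduction}

A scheduler rarely knows how much work a job needs until the job is done. Motwani, Phillips and Torng \cite{MPT94} formalized this as \emph{non-clairvoyant} scheduling, and showed that no algorithm is $O(1)$-competitive for total flow time, even on one machine. Kalyanasundaram and Pruhs \cite{KP00} then showed that a little extra speed removes the obstacle: one machine admits an algorithm that is $O(1)$-competitive with speed $1+\eps$, for each fixed $\eps>0$. Such an algorithm is called \emph{scalable}.

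Much later work asks how far beyond one machine this phenomenon extends.
\begin{itemize}
\item \textbf{Parallel Jobs.} Edmonds and Pruhs \cite{EP12} gave the scalable algorithm LAPS for jobs with speed-up curves on identical processors.
\item \textbf{Heterogeneous Machines.} Gupta, Im, Krishnaswamy, Moseley and Pruhs \cite{GIKMP12} obtained scalability for unweighted jobs on related machines. Im, Kulkarni, Munagala and Pruhs \cite{IKMP14} obtained it for weighted jobs on unrelated machines, with ratio $O(1/\eps^2)$.
\item \textbf{Polytope Scheduling.} Im, Kulkarni and Munagala \cite{IKM18} allowed arbitrary packing constraints on the processing rates. No constant speed suffices in this generality. They showed that Proportional Fairness (PF) is $O(1)$-competitive with speed $e+\eps$ on \emph{monotone} instances, where adding a job never increases the PF rate of another job. Recently, J\"ager, Lindermayr and Zondervan \cite{JLZ26} carried the single-machine guarantees of PF over to much richer environments. In particular, speed $2+\eps$ suffices on unrelated machines.
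\end{itemize}

No analysis of PF can give scalability. On one machine PF is Round Robin, whose competitive ratio is unbounded at every speed below $2$ \cite{KP00}. This leaves a number of basic environments for which, to our knowledge, the existence of a scalable non-clairvoyant algorithm has been open.
\begin{itemize}
\item \textbf{Matroids and Polymatroids.} The jobs that run together must be independent in a matroid. More generally, the rates satisfy $y(S)\le f(S)$ for all $S$, where $f$ is monotone and submodular. Each job may also convert its share into progress through a known concave speed-up curve.
\item \textbf{Routing to a Sink.} Each job is a file of unknown length to be sent from its own node to a common sink in a capacitated network. Arcs may expand or compress the data.
\item \textbf{Submodular Assignment.} Each job divides its time among several modes with different speeds and costs, and the costs obey a joint submodular budget. This is the feasible region studied in \cite{HJPSZ24}. It contains unrelated machines as a special case.
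\end{itemize}
Chen, Im and Petety \cite{CIP25} gave scalable algorithms for matroid scheduling, generalized flows and related problems. Their method descends the optimal cost of the remaining work, so it needs the job sizes. We show that the sizes are unnecessary: one non-clairvoyant algorithm is scalable in all three environments.

\subsection{Problem Statement}

Jobs $j\in[n]$ have release times $r_j\ge0$, weights $w_j>0$ and sizes $p_j>0$. An \emph{environment} is a compact, convex, down-closed set $\cP\subseteq\Rp^n$ in which every job can have a positive rate. At each time $t$, a schedule picks $y(t)\in\cP$ supported on the released, unfinished jobs. With speed $s$, job $j$ completes at the first time $C_j$ with $\int_{r_j}^{C_j}s\,y_j(t)\,dt=p_j$. The objective is the weighted flow time
\[
F:=\sum_j w_j(C_j-r_j).
\]
A non-clairvoyant algorithm knows the weights of the released jobs and the restriction of $\cP$ to these jobs. It learns $p_j$ only when $j$ completes. We compare it with the best offline schedule of speed $1$.

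For a price vector $\rho\in\Rp^n$, let $h(\rho):=\max_{y\in\cP}\rho\cdot y$. We write $\rho|_T$ for the vector that agrees with $\rho$ on $T$ and is zero elsewhere.

\begin{definition}\label{def:ps}
An environment is \emph{price-submodular} if, for every $\rho\in\Rp^n$, the set function
\[
T\longmapsto h(\rho|_T)=\max_{y\in\cP}\sum_{j\in T}\rho_jy_j
\]
is submodular.
\end{definition}

Appendix~\ref{app:examples} verifies this condition for the three environments above.

\subsection{Our Contributions}

Our main theorem establishes scalability for the whole class.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a deterministic non-clairvoyant algorithm with speed $1+\eps$ that is $2(1+1/\eps)^2$-competitive for weighted flow time in every price-submodular environment.
\end{theorem}

The speed cannot be lowered to $1$, by \cite{MPT94}. The ratio matches, up to a constant, the bound of \cite{IKMP14} for the special case of unrelated machines. We do not know whether the quadratic dependence on $1/\eps$ is necessary. At the cost of a factor $2$, the algorithm needs polynomial time per arrival or completion whenever $\cP$ is a rational polytope with a linear optimization oracle.

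Next, we let the scheduler buy speed. Running at rates $y$ costs $c(y)$ units of energy per unit of time, where $c$ is convex. Section~\ref{sec:energy} extends Definition~\ref{def:ps} to such power functions.

\begin{theorem}\label{thm:energy}
Let $c$ be a price-submodular power function. For $\eps\in(0,1]$, there is a deterministic non-clairvoyant algorithm with speed $1+\eps$ that is $12/\eps^2$-competitive for weighted flow time plus energy. If $c$ is homogeneous of degree $\alpha\ge2$, there is a $48(\alpha/\ln\alpha)^2$-competitive one without extra speed.
\end{theorem}

For unrelated machines on which speed $\sigma$ costs $\sigma^\alpha$, this improves the $O(\alpha^2)$ bound of \cite{IKMP14}.

Finally, we ask whether monotonicity of PF is enough for scalability. For $w\in\Rp^n$, the PF allocation maximizes $\sum_{j:w_j>0}w_j\ln y_j$ over the points of $\cP$ supported on $\{j:w_j>0\}$. Following Jain and Vazirani \cite{JV10}, we call $\cP$ \emph{competition monotone} if raising one positive weight never raises the PF rate of another job. This holds whenever the monotonicity condition of \cite{IKM18} holds for all weights and several jobs may share a coordinate, since adding a job to a coordinate has the same effect as raising its weight. The answer depends on whether $\cP$ is polyhedral.

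\begin{theorem}\label{thm:monotone}
Every competition monotone polytope is price-submodular, and hence admits a scalable non-clairvoyant algorithm.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are competition monotone environments, given by Cobb--Douglas utilities, in which every online algorithm with speed $1.001$ has competitive ratio $\Omega(\log n)$. This holds for unit weights, and for randomized clairvoyant algorithms against an oblivious adversary.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Water Levels That Only Recede}
Hathcock, Jin, Patton, Sarkar and Zlatin \cite{HJPSZ24} summarize the exponentially many constraints of a polymatroid by one number per element, its water level. Their analysis rests on a duality identity: the Lov\'asz extension of the levels equals the total load. We take the load of a job to be its weight, and read its level $\rho_j$ as a price per unit of work. The identity becomes $h(\rho)=W$, where $W$ is the total weight waiting in our schedule. Thus the optimum does work of value at most $W$ per unit of time.

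Water levels rise when jobs arrive, so work that the optimum did cheaply may be expensive by the time we do it. We therefore give up the canonical level vector. We keep only the requirement that $h(\rho|_T)\ge w(T)$ for every set $T$ of waiting jobs, and we lower levels as far as it allows. Submodularity lets us uncross the tight sets, which restores duality. No existing level ever needs to rise.

\paragraph{Spreading the Work}
With falling prices, the work we do on jobs that the optimum has already finished has value at most $\int W\,dt$. If our faster schedule did work of value $(1+\eps)W$ per unit of time, the excess would have to go to jobs that are still waiting in the optimum. This bounds the cost of the optimum from below, provided that no job absorbs too much value relative to its weight. We cap the value given to job $j$ at $O(w_j/\eps)$. A minimax argument, using the inequalities $h(\rho|_T)\ge w(T)$, shows that the caps cost only half of the extra speed.

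\subsection{Related Work}

\paragraph{Non-Clairvoyant Flow Time}
Two of our ingredients have precedents on machines. LAPS \cite{EP12} spreads the processor over a small fraction of the latest jobs, and its analysis prices a job by its rank in the arrival order. On one machine, our levels are weighted ranks and our algorithm is a variant of LAPS. SelfishMigrate \cite{IKMP14} keeps a virtual queue on each machine, and moves jobs so that their virtual utilities never decrease. We borrow this one-sided monotonicity. Our contribution is to obtain it, together with a matching allocation rule, where there are no machines or queues.

\paragraph{Polytope Scheduling}
Substitutability has been used in this area through the monotonicity of PF \cite{IKM18} and through substitute valuations \cite{CIP25}, and Definition~\ref{def:ps} is a condition of the same kind. For weighted completion time, PF is $O(1)$-competitive in every polytope without extra speed \cite{IKM18}, with much better constants in \cite{JLM25,JLZ26}. J\"ager, Lindermayr and Megow \cite{JLM25} also show that PF is not monotone on unrelated machines. So Theorem~\ref{thm:main} reaches beyond the monotone class.

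\paragraph{Water Levels and Markets}
The water levels of \cite{HJPSZ24} are the equilibrium prices of the submodular utility allocation markets of \cite{JV10}. They were introduced for online assignment, where the objective is to maximize value. The uncrossing of tight sets goes back to Edmonds \cite{Edm70}, and the lattice argument in our appendix is due to Topkis \cite{Top78}.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:levels} constructs the levels. We prove Theorem~\ref{thm:main} in Section~\ref{sec:flow} and Theorem~\ref{thm:energy} in Section~\ref{sec:energy}. Section~\ref{sec:monotone} proves the two results on monotone environments.

\section{Preliminaries}\label{sec:prelims}

We write $w(T)=\sum_{j\in T}w_j$, $\one_j$ for the $j$th unit vector, and $\theta\rho$ for the coordinatewise product of two vectors. Vectors indexed by a subset of the jobs are padded with zeros.

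Let $A(t)=\{j:r_j\le t<C_j\}$ be the set of jobs waiting in the algorithm's schedule, and let $W(t)=w(A(t))$. An \emph{event} is a time at which $A(t)$ changes. We fix an arbitrary schedule of speed $1$ that completes all jobs, and mark its quantities with a star. Then
\[
F=\int_0^\infty W(t)\,dt,\qquad F^*=\int_0^\infty W^*(t)\,dt.
\]

For a monotone submodular $f:2^E\to\Rp$ with $f(\varnothing)=0$, let $\cP_f=\{x\in\Rp^E:x(S)\le f(S)\ \forall S\subseteq E\}$. By \cite{Edm70}, for $\gamma\ge0$,
\begin{equation}\label{eq:lovasz}
\max_{x\in\cP_f}\gamma\cdot x=L_f(\gamma):=\int_0^\infty f(\{e:\gamma_e\ge u\})\,du.
\end{equation}

We use the following case of Sion's minimax theorem \cite{Sio58}. Let $Y$ and $\Theta$ be convex subsets of Euclidean spaces, at least one of them compact. Let $\phi:Y\times\Theta\to\mathbb{R}$ be concave and upper semicontinuous in $y$, and affine in $\theta$. Then $\sup_y\inf_\theta\phi=\inf_\theta\sup_y\phi$.

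\section{Receding Level Machinery}\label{sec:levels}

In this section, $h:\Rp^n\to\Rp$ is any continuous nondecreasing function such that $h(0)=0$, $h(u\one_j)\to\infty$ as $u\to\infty$ for each $j$, and $T\mapsto h(\rho|_T)$ is submodular for each $\rho$. The function $h$ of a price-submodular environment has these properties.

We want levels $\rho(t)\in\Rp^{A(t)}$ that satisfy three conditions.
\begin{enumerate}
\item (Covering) $h(\rho(t)|_T)\ge w(T)$ for all $T\subseteq A(t)$.
\item (Duality) $h(\rho(t))=W(t)$.
\item (Recession) $\rho_j(t)$ is nonincreasing on $[r_j,C_j)$.
\end{enumerate}

\subsection{Definition of the Levels}

Consider first $\cP=\cP_f$, and let $\lambda$ be the water level vector of \cite{HJPSZ24} for the load $w|_{A(t)}$. They prove that $L_f(\lambda)=W(t)$ and that $(w_j/\lambda_j)_{j\in A(t)}$ lies in $\cP_f$. The first fact is duality, and the second implies covering. Recession fails: on one machine, every water level equals $W(t)$.

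However, covering and duality do not determine the levels. On one machine, they also hold if $\rho_j$ is the total weight of $j$ and the waiting jobs released before it, and these levels do recede. Algorithm~\ref{alg:levels} finds such a choice in general. We run it at each event and keep the levels fixed between events.

\begin{algorithm}[h]
\caption{\texttt{Updating the Levels}}\label{alg:levels}
Let $A$ be the new set of waiting jobs, and discard the levels of completed jobs.\;
Give each newly released job $j$ a level $\rho_j$ with $h(\rho_j\one_j)\ge w(A)$.\;
\For{each $j\in A$, in order of release}{
Lower $\rho_j$ to the least value for which $h(\rho|_T)\ge w(T)$ for all $T\subseteq A$.\;
}
\end{algorithm}

\subsection{Key Properties of the Levels}

\begin{proposition}[Covering and Recession]\label{prop:cover}
Algorithm~\ref{alg:levels} is well defined, and its levels are positive and satisfy covering and recession.
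\end{proposition}
\begin{proof}
We use induction on events. Just before the loop, a set $T$ containing a new job $j$ has $h(\rho|_T)\ge h(\rho_j\one_j)\ge w(A)\ge w(T)$. Any other set satisfies covering by induction. In each iteration, the admissible values of $\rho_j$ form a closed subset of $\Rp$ containing the current value. So a least one exists, and it is positive because $h(\rho_j\one_j)\ge w_j>0$. The loop preserves covering and raises no level.
\end{proof}

\begin{proposition}[Duality]\label{prop:dual}
At all times, $h(\rho(t))=W(t)$.
\end{proposition}
\begin{proof}
Define the slack of $T\subseteq A$ by $\Delta(T)=h(\rho|_T)-w(T)$. Just after $\rho_j$ is lowered, some set $T_j\ni j$ has slack zero. Otherwise, by continuity, $\rho_j$ could be lowered further. Later iterations cannot increase $\Delta(T_j)$, and they keep it nonnegative. Hence every $T_j$ has slack zero at the end of the loop.

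For the final levels, $\Delta$ is submodular and nonnegative, so
\[
\Delta(T\cup T')\le\Delta(T)+\Delta(T')-\Delta(T\cap T')\le\Delta(T)+\Delta(T').
\]
The sets $T_j$ have union $A$, and therefore
\begin{equation}\label{eq:slack}
0\le\Delta(A)\le\sum_{j\in A}\Delta(T_j).
\end{equation}
The right-hand side is zero.
\end{proof}

\section{Weighted Flow Time}\label{sec:flow}

Let $s=1+\eps$ and $b=s/\eps$. At each event, our algorithm updates the levels and then chooses
\begin{equation}\label{eq:rule}
y\in\arg\max\Big\{\sum_{j\in A}\min\{\rho_jy_j,\ b\,w_j\}\ :\ y\in\cP,\ y\text{ supported on }A\Big\}.
\end{equation}
It keeps this vector until the next event. Neither step looks at the job sizes.

\subsection{Analysis}

We first show that the maximum in \eqref{eq:rule} is close to $W$. We then bound the value of the work done on jobs that the comparison schedule has already finished.

\subsubsection{The Caps Cost Little}

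\begin{lemma}\label{lem:caps}
If $\rho$ satisfies covering on $A$, then the maximum in \eqref{eq:rule} is at least
\[
b\,(1-e^{-1/b})\,w(A)\ \ge\ \Big(1-\frac1{2b}\Big)w(A).
\]
\end{lemma}
\begin{proof}
Write each minimum as $\min_{\theta_j\in[0,1]}\{\theta_j\rho_jy_j+(1-\theta_j)bw_j\}$. By the minimax theorem, the maximum in \eqref{eq:rule} equals
\begin{equation}\label{eq:minimax}
\min_{\theta\in[0,1]^A}\Big\{h(\theta\rho)+b\,w(A)-b\sum_{j\in A}w_j\theta_j\Big\}.
\end{equation}
Fix $\theta$, and let $T_u=\{j\in A:\theta_j\ge u\}$ for $u\in(0,1]$. Since $h$ is monotone and positively homogeneous, covering gives
\[
h(\theta\rho)\ge u\,h(\rho|_{T_u})\ge u\,w(T_u).
\]
We use this for $u\ge u_0:=e^{-1/b}$, and we use $w(T_u)\le w(A)$ for smaller $u$. Then
\[
\sum_{j\in A}w_j\theta_j=\int_0^1w(T_u)\,du\le u_0\,w(A)+h(\theta\rho)\int_{u_0}^1\frac{du}{u}=u_0\,w(A)+\frac{h(\theta\rho)}{b}.
\]
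Substituting into \eqref{eq:minimax} gives the first bound. The second follows from $1-e^{-x}\ge x-x^2/2$ for $x\ge0$.
\end{proof}

\subsubsection{Late Work Is Cheap}

The next lemma uses only recession, and holds for any choice of rates.

\begin{lemma}\label{lem:late}
For every $\tau\ge0$,
\[
\int_0^\tau\sum_{j\in A(t)\setminus A^*(t)}s\,\rho_j(t)\,y_j(t)\,dt\ \le\ \int_0^\tau\sum_{j\in A(t)}\rho_j(t)\,y_j^*(t)\,dt.
\]
\end{lemma}
\begin{proof}
We compare the two sides job by job. Job $j$ contributes to the left side only if $C_j^*<\min\{\tau,C_j\}$, so assume this. After time $C_j^*$, the algorithm does at most $p_j$ units of work on $j$, at levels at most $\rho_j(C_j^*)$. The comparison schedule does $p_j$ units of work on $j$ during $[r_j,C_j^*]$. Throughout that interval, $j\in A(t)$ and $\rho_j(t)\ge\rho_j(C_j^*)$. So $j$ contributes at most $p_j\rho_j(C_j^*)$ to the left side, and at least that much to the right side.
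\end{proof}

\subsubsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a time $t$. The jobs of $A\cap A^*$ contribute at most $bW^*$ to the objective in \eqref{eq:rule}. By Lemma~\ref{lem:caps} and the choice of $b$,
\[
\sum_{j\in A\setminus A^*}s\rho_jy_j\ \ge\ s\Big(1-\frac1{2b}\Big)W-sb\,W^*=\Big(1+\frac\eps2\Big)W-\frac{s^2}{\eps}W^*.
\]
On the other hand, $y^*\in\cP$, so Proposition~\ref{prop:dual} gives $\sum_{j\in A}\rho_jy_j^*\le h(\rho)=W$. Inserting both bounds into Lemma~\ref{lem:late}, we obtain
\[
\frac\eps2\int_0^\tau W(t)\,dt\ \le\ \frac{s^2}{\eps}\,F^*\qquad\text{for every }\tau.
\]
Since the weights are positive, every job completes. Letting $\tau\to\infty$ gives $F\le2(1+1/\eps)^2F^*$.
\end{proof}

\subsection{A Polynomial-Time Variant}

Suppose that $\cP$ is a rational polytope with a linear optimization oracle, and that $\eps$ and the weights are rational. Number the jobs in order of release, and let $\delta_j=\eps/(8j^2)$. Start a new job at level $w(A)/h(\one_j)$. In the loop of Algorithm~\ref{alg:levels}, divide $\rho_j$ by $1+\delta_j$ as long as this preserves covering.

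Each test of covering is one submodular function minimization. Since $\rho_j\ge w_j/h(\one_j)$, the number of divisions is polynomial in the input length and $1/\eps$. The tests and the linear program \eqref{eq:rule} can be solved in polynomial time \cite{GLS88}.

When a division fails, some set $T_j\ni j$ has $h(\rho|_{T_j})\le(1+\delta_j)w(T_j)$, so $\Delta(T_j)\le\delta_jW$. By \eqref{eq:slack}, we get $h(\rho)\le(1+\sum_j\delta_j)W\le(1+\eps/4)W$. The proof above then gives the ratio $4(1+1/\eps)^2$.

\section{Weighted Flow Time Plus Energy}\label{sec:energy}

A \emph{power function} is a convex, nondecreasing, lower semicontinuous function $c:\Rp^n\to[0,\infty]$ with $c(0)=0$. We require that $c(y)/\|y\|\to\infty$ as $\|y\|\to\infty$, and that each job can have a positive rate at finite power. A schedule of speed $s$ picks $y(t)\ge0$, processes jobs at rates $s\,y(t)$, and uses energy $\mathcal{E}=\int c(y(t))\,dt$. The objective is $F+\mathcal{E}$. We now let
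\[
h(\rho):=\max_{y\ge0}\{\rho\cdot y-c(y)\},
\]
and call $c$ \emph{price-submodular} if $T\mapsto h(\rho|_T)$ is submodular for every $\rho\ge0$. The function $h$ is finite and convex on all of $\mathbb{R}^n$, hence continuous. It also satisfies the other assumptions of Section~\ref{sec:levels}, so the same levels are available.

Let $s=1+\eps$, $a=1+\eps/2$ and $K=2as/\eps$. At each event, the algorithm updates the levels and chooses a vector $y\ge0$, supported on $A$, that maximizes
\begin{equation}\label{eq:rule2}
\sum_{j\in A}\min\{s\rho_jy_j,\ Kw_j\}-a\,c(y).
\end{equation}
The maximum is attained, since this function is upper semicontinuous and its superlevel sets are bounded.

\subsection{Analysis}

Since $h$ need not be homogeneous, we replace Lemma~\ref{lem:caps} by an argument with a single threshold.

\begin{lemma}\label{lem:caps2}
The maximum of \eqref{eq:rule2} is at least $a\,w(A)$.
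\end{lemma}
\begin{proof}
By the minimax theorem, applied on the set where $c$ is finite, the maximum equals
\[
\min_{\theta\in[0,1]^A}\Big\{a\,h\Big(\frac sa\,\theta\rho\Big)+K\sum_{j\in A}w_j(1-\theta_j)\Big\}.
\]
Let $T=\{j\in A:\theta_j\ge a/s\}$. By covering, the first term is at least $a\,h(\rho|_T)\ge a\,w(T)$. Each $j\in A\setminus T$ contributes at least $K(1-a/s)w_j=a\,w_j$ to the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
At each time, Lemma~\ref{lem:caps2} and Proposition~\ref{prop:dual} give
\[
\sum_{j\in A\setminus A^*}s\rho_jy_j\ge a\big(W+c(y)\big)-KW^*,
\qquad
\sum_{j\in A}\rho_jy_j^*\le W+c(y^*).
\]
As before, Lemma~\ref{lem:late} shows that all jobs complete, and that
\[
\frac\eps2F+a\,\mathcal{E}\le KF^*+\mathcal{E}^*.
\]
For $\eps\le1$ we have $K\le6/\eps$, and so
\begin{equation}\label{eq:energy}
F+\frac{\mathcal{E}}{\eps}\le\frac{12}{\eps^2}(F^*+\mathcal{E}^*).
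\end{equation}
This proves the first claim.

If $c$ is homogeneous of degree $\alpha$, we reproduce the same schedule at speed $1$ by picking $s\,y(t)$ in place of $y(t)$. The energy becomes $s^\alpha\mathcal{E}$. Take $\eps=\ln\alpha/(2\alpha)$. Then $s^\alpha\le\sqrt\alpha\le1/\eps$, so \eqref{eq:energy} gives the ratio $12/\eps^2=48(\alpha/\ln\alpha)^2$.
\end{proof}

\section{Competition Monotone Environments}\label{sec:monotone}

\subsection{Monotone Polytopes Are Price-Submodular}

On a polytope, a small change in the weights can move the PF allocation along an edge. Monotonicity therefore restricts the directions of the edges.

\begin{lemma}\label{lem:edge}
Let $\cP$ be a competition monotone polytope, and let $\rho$ have positive entries. Suppose that the face of $\cP$ maximizing $\rho\cdot y$ is an edge with endpoints $v$ and $v+d$. If $d_i>0$, then $d_j\le0$ for all $j\ne i$.
\end{lemma}
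\begin{proof}
Let $z$ be the midpoint of the edge, and let $J$ be its support. The whole edge is supported on $J$, so $i\in J$. For $\eta\ge0$, consider the weights $w^\eta=\rho z+\eta\one_i$ and the strictly concave function
\[
\phi_\eta(u)=\sum_{k\in J}w_k^\eta\ln(z_k+ud_k),\qquad |u|<1/2.
\]
We have $\phi_0'(0)=\rho\cdot d=0$ and $\phi_\eta'(0)=\eta d_i/z_i$. Hence, for small $\eta>0$, the function $\phi_\eta$ has a stationary point $u_\eta>0$, and $u_\eta\to u_0:=0$ as $\eta\to0$.

Let $z^\eta=z+u_\eta d$. Define $\rho^\eta_k=w^\eta_k/z^\eta_k$ for $k\in J$, and $\rho^\eta_k=\rho_k$ otherwise. Then $\rho^\eta\cdot d=0$ and $\rho^\eta\to\rho$. Every vertex off the edge is strictly suboptimal for $\rho$, so for small $\eta$ the edge also maximizes $\rho^\eta\cdot y$ over $\cP$. This gives the first-order optimality condition for $z^\eta$ to be the PF allocation for $w^\eta$. The case $\eta=0$ is included. Competition monotonicity now gives $z^\eta_j\le z_j$ for $j\ne i$, that is, $d_j\le0$.
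\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Fix $i\ne j$. The vectors $\rho$ whose maximizing face has dimension at least $2$ lie in finitely many subspaces of codimension at least $2$. Almost every line parallel to $\one_i$ avoids these subspaces. Almost every such line is also contained in none of the hyperplanes $\rho\cdot v=\rho\cdot v'$, for distinct vertices $v,v'$.

Move along such a line in the open positive orthant, increasing $\rho_i$. Except at finitely many points, the maximizer is a unique vertex and equals $\nabla h(\rho)$. At each exceptional point it crosses an edge in a direction $d$ with $d_i>0$. By Lemma~\ref{lem:edge}, $\partial_jh$ is nonincreasing along the line.

Thus, for fixed $u\ge0$, we have $\partial_jh(x+u\one_i)\le\partial_jh(x)$ for almost every $x\ge0$. We integrate in direction $\one_j$, using Fubini's theorem and then the continuity of $h$. This gives
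\[
h(x+u\one_i+u'\one_j)-h(x+u\one_i)\le h(x+u'\one_j)-h(x)
\]
for all $x\ge0$ and $u,u'\ge0$. Taking $x=\rho|_T$ with $i,j\notin T$, $u=\rho_i$ and $u'=\rho_j$ proves that $T\mapsto h(\rho|_T)$ is submodular.
\end{proof}

\subsection{A Lower Bound for Cobb--Douglas Utilities}

Consider a set of divisible resources of capacity $1$, and two kinds of jobs. A \emph{filler} uses one resource, and its rate is the amount it receives. A \emph{pair job} uses two resources, and amounts $x$ and $x'$ give it rate $\sqrt{xx'}$. The achievable rates form an environment. The PF objective separates over the resources, so PF divides each resource in proportion to the weights of the jobs using it, with the weights of pair jobs halved. Hence the environment is competition monotone, and it is also monotone under the addition of jobs.

We combine a hidden choice with streams of short jobs, as is standard in flow time lower bounds \cite{MPT94,GK07}. We arrange the streams so that a job that misses its chance never again finds both of its resources free while the streams last.

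\paragraph{The Instance}
Fix an integer $R\ge1$. There are $N=2^{R+2}$ resources $(u,\beta)$, where $u\in\{0,1\}^{R+1}$ and $\beta\in\{0,1\}$. The interval $[0,3R)$ consists of $R$ rounds, each with three slots of length $1$. All weights are $1$.

Let $u^{(k)}$ be $u$ with bits $k+1,\dots,R+1$ flipped. At the start of round $k$, we release a pair job of size $1$ on the resources $(u,\beta)$ and $(u^{(k)},\beta')$, for every $u$ with $u_k=1$ and $u_{R+1}=0$ and for all $\beta,\beta'$. This makes $N/2$ jobs. Let $\xi_1,\dots,\xi_R$ be independent fair bits. A job of round $k$ is \emph{urgent} if $\beta\oplus\beta'=\xi_k$, and \emph{patient} otherwise. The following resources are \emph{open} in round $k$:
\begin{itemize}
\item in the first slot, the $N/2$ resources whose $k$th bit is $1$;
\item in the second slot, the $N/4$ resources of this round's patient jobs with $\beta=0$;
\item in the third slot, the $N/4$ resources of this round's patient jobs with $\beta=1$.
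\end{itemize}
All other resource-slot pairs are \emph{closed}. There are $2NR$ of them in total. For each one, we release $R$ fillers of size $1/R$ on that resource, at offsets $0,1/R,\dots,(R-1)/R$ in the slot. Thus $n=NR/2+2NR^2$ and $R=\Theta(\log n)$.

\begin{lemma}\label{lem:closed}
From the end of its first slot until time $3R$, an urgent job always has a closed resource.
\end{lemma}
\begin{proof}
Consider the four jobs of round $k$ with a given $u$. They form a $4$-cycle on four resources that no other pair job of this round uses. In each of the last two slots, exactly two of these resources are open, and they are the resources of a patient job. In a round $\ell>k$, every open resource has $\ell$th bit $1$, whereas $u$ and $u^{(k)}$ differ in that bit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An offline schedule runs each filler on release, the urgent jobs in the first slot of their round, and each patient job in the later slot where both of its resources are open. Its flow time is at most $2NR+3NR/2\le4NR$.

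By averaging, it suffices to bound the expected cost of a deterministic algorithm with speed $s=1.001$. Rates are homogeneous, so we may instead give it speed $1$ and capacities $s$. Let $V$ be the unfinished volume of urgent jobs at time $3R$. Let $B$ be $1/R$ times the number of fillers that are unfinished at the end of their own slot.

The urgent jobs have total size $NR/4$. Since $\sqrt{xx'}\le(x+x')/2$, the pair jobs of round $k$ receive at most $sN/4$ units of work in their first slot. The schedule in that slot does not depend on $\xi_k$, so in expectation half of this work goes to urgent jobs. Over all rounds, this is at most $sNR/8$.

For the later work on urgent jobs, we use Lemma~\ref{lem:closed} and the inequality $\sqrt{xx'}\le20x+x'/80$, where $x$ is the amount taken from a closed resource. Fillers use at least $2NR-B$ of the capacity $2sNR$ of the closed resource-slot pairs. This leaves at most $0.002NR+B$. The total capacity up to time $3R$ is $3sNR$. So the later work up to that time is at most
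\[
20(0.002NR+B)+\frac{3sNR}{80}\le0.078NR+20B.
\]
It follows that
\[
\E[V+20B]\ge\Big(\frac14-\frac s8-0.078\Big)NR\ge0.042NR,
\]
and hence $\E[\max\{V,B\}]\ge0.002NR$.

Each of $V$ and $B$ forces a large flow time. Pair jobs have size $1$ and are processed at total rate at most $sN/2\le N$, so $F\ge V^2/(2N)$. If $\ell$ fillers of one closed resource-slot pair are unfinished at the end of the slot, their ages sum to at least $\ell^2/(2R)$. These counts sum to $BR$ over $2NR$ pairs, so the Cauchy--Schwarz inequality gives $F\ge B^2/(4N)$. By Jensen's inequality,
\[
\E[F]\ge\frac{(0.002NR)^2}{4N}=10^{-6}NR^2.
\]
The competitive ratio is therefore $\Omega(R)=\Omega(\log n)$.
\end{proof}

\appendix

\section{Examples of Price-Submodular Environments}\label{app:examples}

For a polymatroid, \eqref{eq:lovasz} gives $h(\rho|_T)=\int_0^\infty f(T\cap\{j:\rho_j\ge u\})\,du$, which is submodular in $T$. For the other examples we use a standard lattice argument \cite{Top78}.

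Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. A function $\psi$ on $\Rp^E$ is \emph{lattice-submodular} if $\psi(\gamma\vee\gamma')+\psi(\gamma\wedge\gamma')\le\psi(\gamma)+\psi(\gamma')$. Every function of a single coordinate has this property. So does $L_f$, by \eqref{eq:lovasz}.

\begin{lemma}\label{lem:lattice}
Let $\psi,\mu_1,\dots,\mu_n:\Rp^E\to[0,\infty]$ be lattice-submodular, and let each $\mu_j$ be nonincreasing. Then $g(T)=\inf_{\gamma\ge0}\{\psi(\gamma)+\sum_{j\in T}\mu_j(\gamma)\}$ is submodular.
\end{lemma}
\begin{proof}
Given $\gamma$ for $T$ and $\gamma'$ for $T'$, use $\gamma\vee\gamma'$ for $T\cup T'$ and $\gamma\wedge\gamma'$ for $T\cap T'$. By lattice-submodularity, the total contribution of $\psi$ does not increase, and neither does that of $\mu_j$ for $j\in T\cap T'$. A job in exactly one of the two sets is now evaluated at a larger vector, so its contribution does not increase either.
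\end{proof}

\paragraph{Submodular Assignment and Unrelated Machines}
A set $E$ of modes is partitioned into sets $Q_j$, one for each job. Mode $e$ has speed $v_e\ge0$ and cost $b_e\ge0$. The rates satisfy $y_j\le\sum_{e\in Q_j}v_ex_e$, where $x\ge0$, $x(Q_j)\le1$ and $bx\in\cP_f$. Write the last constraint as $bx\le z$ with $z\in\cP_f$, and dualize $bx\le z$. This gives
\[
h(\rho|_T)=\min_{\gamma\ge0}\Big\{L_f(\gamma)+\sum_{j\in T}\mu_j(\gamma)\Big\},\qquad
\mu_j(\gamma)=\max_{e\in Q_j}(\rho_jv_e-b_e\gamma_e)^+.
\]
The function $\mu_j$ is nonincreasing. Moreover, $\mu_j(\gamma\wedge\gamma')$ is the larger of $\mu_j(\gamma)$ and $\mu_j(\gamma')$, while $\mu_j(\gamma\vee\gamma')$ is at most the smaller. So Lemma~\ref{lem:lattice} applies. For unrelated machines, the modes are the machine-job pairs, $b_e=1$, and $f(S)$ counts the machines that appear in $S$.

\paragraph{Speed-Up Curves}
Suppose $y_j\le\phi_j(x_j)$ with $x\in\cP_f$, where $\phi_j$ is continuous, concave and nondecreasing, and $\phi_j(0)=0$. The same dualization, justified by the minimax theorem, gives $\psi=L_f$ and
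\[
\mu_j(\gamma)=\max_{0\le x\le f(\{j\})}\{\rho_j\phi_j(x)-\gamma_jx\}.
\]
This is a nonincreasing function of one coordinate, so Lemma~\ref{lem:lattice} applies.

\paragraph{Routing to a Sink}
Arc $uv$ has a finite capacity $\kappa_{uv}$ and multiplies the flow entering it by $\eta_{uv}>0$. Job $j$ injects flow $y_j$ at a node $o_j$ other than the sink. Every node other than the sink must send out at least as much as it receives, counting injections. Dualize these node constraints, and fix $\gamma=0$ at the sink. This gives the form in Lemma~\ref{lem:lattice}, with
\[
\psi(\gamma)=\sum_{uv}\kappa_{uv}(\gamma_u-\eta_{uv}\gamma_v)^+,\qquad
\mu_j(\gamma)=\begin{cases}0&\text{if }\gamma_{o_j}\ge\rho_j,\\ \infty&\text{otherwise.}\end{cases}
\]
Each term of $\psi$ is a convex function of $\gamma_u-\eta_{uv}\gamma_v$, and is therefore lattice-submodular. Each $\mu_j$ is a nonincreasing function of one coordinate.

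\paragraph{Unrelated Machines with Speed Scaling}
At speed $\sigma$, machine $i$ uses power $\pi_i(\sigma)$ and processes job $j$ at rate $v_{ij}\sigma$. Here $\pi_i:\Rp\to\Rp$ is convex and superlinear, and $\pi_i(0)=0$. With preemption and migration, $c(y)$ is the minimum of $\sum_{i,j}x_{ij}\pi_i(\sigma_{ij})$ over fractional matchings $x$ and speeds $\sigma$ with $\sum_ix_{ij}v_{ij}\sigma_{ij}\ge y_j$ for all $j$. This is a convex program in the variables $x_{ij}$ and $x_{ij}\sigma_{ij}$.

Optimizing each speed separately shows that $h(\rho|_T)$ is the maximum weight of a matching between the machines and $T$, where edge $ij$ has weight $\max_{\sigma\ge0}\{\rho_jv_{ij}\sigma-\pi_i(\sigma)\}$. This is submodular in $T$, by the case of unrelated machines above. If $\pi_i(\sigma)=\sigma^\alpha$ for all $i$, then $c$ is homogeneous of degree $\alpha$.

\end{document}
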